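# A short proof of the polynomial Euler product theorem for L-functions of degree 2 and square-free conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaczorowski and Perelli proved that a function of degree 2 and square-free conductor $q$ in the Selberg class has a polynomial Euler product if it is weakly twist-regular at all primes not dividing $q$. We give a short, self-contained proof that treats all primes at once. It needs no continuation of linear twists and no information about zeros. It uses only twists of large prime modulus, and it gives the expected bounds for the degrees of the Euler factors when these twists have the expected conductors.

## 1. Introduction

Write $s=\sigma+it$, $e(z)=e^{2\pi iz}$ and $\overline F(s)=\overline{F(\bar s)}$. The extended Selberg class $\mathcal S^\sharp$ consists of the non-zero Dirichlet series $F(s)=\sum a(n)n^{-s}$, absolutely convergent for $\sigma>1$, such that $(s-1)^mF(s)$ is entire of finite order for some integer $m\ge0$ and

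$$
\gamma(s)F(s)=\omega\,\overline\gamma(1-s)\overline F(1-s),\qquad \gamma(s)=Q^s\prod_{j=1}^J\Gamma(\lambda_js+\mu_j).\tag{1}
$$

Here $|\omega|=1$, $Q>0$, $\lambda_j>0$ and $\Re\mu_j\ge0$. The degree of $F$ is $2\sum\lambda_j$. In degree 2, the conductor and the internal shift are

$$
q=(2\pi Q)^2\prod_j\lambda_j^{2\lambda_j},\qquad \theta=\sum_j\Im\mu_j .
$$

The Selberg class $\mathcal S$ consists of the $F\in\mathcal S^\sharp$ with $a(n)\ll_\varepsilon n^\varepsilon$ and $F=\prod_pF_p$, where $\log F_p(s)=\sum_{j\ge1}b(p^j)p^{-js}$ and $b(p^j)\ll p^{j\vartheta}$ for some $\vartheta<1/2$. Exponentiating gives the only local property that we need:

**(E)** $F_p(s)$ and $1/F_p(s)$ are power series in $p^{-s}$ with constant term 1, and they converge absolutely for some $\sigma<1/2$.

We say that $F$ has a *polynomial Euler product* if every $1/F_p(s)$ is a polynomial in $p^{-s}$. Put $F^\chi(s)=\sum a(n)\chi(n)n^{-s}$. A function $F$ of degree 2 and integer conductor $q$ is *weakly twist-regular* at $p\nmid q$ if $F^\chi$ lies in $\mathcal S^\sharp$ and has degree 2 for every primitive $\chi$ modulo $p^j$, where $j$ runs from 1 to the order of $p$ modulo $q$.

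**Theorem A** (Kaczorowski–Perelli [6, Theorem 1]). *Let $F\in\mathcal S$ have degree 2 and square-free conductor $q$. If $F$ is weakly twist-regular at all primes $p\nmid q$, then $F$ has a polynomial Euler product.*

Every non-principal character of prime modulus is primitive, so Theorem A is contained in the following result.

**Theorem 1.** *Let $F\in\mathcal S$ have degree 2 and square-free conductor $q$. Suppose that, for every sufficiently large prime $\ell$ and every non-principal $\chi$ modulo $\ell$, the twist $F^\chi$ lies in $\mathcal S^\sharp$ and has degree 2. Then $1/F_p(s)$ is a polynomial in $p^{-s}$ for every prime $p$.*

*If moreover these twists have conductor $q\ell^2$, then this polynomial has degree at most 2 when $p\nmid q$, and at most 1 when $p\mid q$.*

### Previous results

Kaczorowski and Perelli treated conductor 1, with no hypothesis on twists, in [4]. In [5], assuming weak twist-regularity, they treated the primes $p\nmid q$ for every integer $q$, and all primes when $q$ is prime. When the twists have conductor $q\ell^2$, they also obtained the degree bound 2 for sufficiently large $p$.

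The only earlier proof of Theorem A that I know is the one in [6]. It takes the primes $p\nmid q$ from [5]. It then uses:

- a transformation formula for linear twists, expanded to arbitrary order with uniform error terms;
- a zero-density estimate, and lower bounds for $F$ in the critical strip;
- Kronecker's theorem, a maximum modulus argument, Vitali's theorem and integration over a torus, to separate the primes dividing $q$.

There are three further related results. Gierszewski [2] removed the density estimate from the proof of the converse theorem in [4]. Farmer [1] proved a converse theorem for every level when $F$ and its twists have the gamma factor of a holomorphic form and the expected conductors. Kaczorowski and Perelli [7] recently determined the conductors of certain twists, assuming that the relevant Euler factors are of polynomial type. None of these gives Theorem A.

### What is new

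The main contribution is the proof, which uses neither [5] nor any of the tools in the list above. Its only non-elementary inputs are Stirling's formula with one correction term, the Phragmén–Lindelöf principle, the Mellin integral for the exponential, and Dirichlet's theorem on primes in progressions. The weaker hypothesis and the degree bounds at every prime come at no extra cost.

The plan is as follows. The series $f(z)=\sum a(n)e(nz)$ transforms like a modular form under $z\mapsto-1/(qz)$, up to a small error. This lets us define its Fourier coefficients at cusps as mean values. The hypothesis on twists forces certain coefficients of low frequency to vanish, and a Dirichlet inversion turns this into polynomiality.

Two devices are taken from [5, 6]: twisting by a Ramanujan sum, and representing residue classes by primes. Lemma 1 is Hecke's argument [3] with an error term, and for $\zeta(s)^2$ formulas of this kind go back to Wigert [9]. Recovering coefficients by mean values is in the spirit of Soundararajan [8]. Our mean values play the role of the residues of the standard twist in [7], and Lemma 3 is an analogue of [7, Lemma 2]. No result of these papers is used below.

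## 2. Approximate modularity

Call $D(s)=\sum a(n)n^{-s}$ *admissible* if $a(n)\ll_\varepsilon n^\varepsilon$ and $D(s)=D_0(s+i\eta)$, where $\eta\in\mathbb R$ and $D_0\in\mathcal S^\sharp$ has degree 2. Then $D$ satisfies an equation of the form (1), with $\mu_j+i\lambda_j\eta$ in place of $\mu_j$. So the shift keeps $q$, adds $\eta$ to $\theta$, and moves the possible pole to $s_0=1-i\eta$. If $D$ is admissible, so is $\overline D$, with the same $q$ and with $-\theta$ in place of $\theta$.

For $z$ in the upper half-plane $\mathbb H$, put

$$
f_D(z)=\sum_{n\ge1}a(n)e(nz).
$$

Powers and logarithms take their principal values. Throughout, $\delta$ is any fixed number in $(0,1/2)$. Comparison with an integral gives

$$
\sum_{n\ge1}\frac{|a(n)|}{n}e^{-nx}\ll\sum_{n\ge1}n^{\delta-1}e^{-nx}\ll x^{-\delta}\qquad(x>0).\tag{2}
$$

**Lemma 1.** *Let $D$ be admissible and put $k=1-2i\theta$. There are a constant $A\ne0$ and a polynomial $P$ such that, uniformly for $\Re z>0$ and $y=\Im z>0$,*

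$$
f_D\Big(\frac{-1}{qz}\Big)=Az^k\sum_{n\ge1}\overline{a(n)}\,n^{k-1}e(nz)+z^{s_0}P(\log z)+O(1+y^{-\delta}).
$$

*Proof.* Put $\kappa=\sqrt q/(2\pi)=Q\prod\lambda_j^{\lambda_j}$ and $u=-2\pi iz$, so that $-\pi/2<\arg u<0$. Mellin's formula $e^{-x}=\frac1{2\pi i}\int_{(c)}\Gamma(s)x^{-s}ds$, valid for $c>0$ and $\Re x>0$, gives

$$
f_D\Big(\frac{-1}{qz}\Big)=\frac1{2\pi i}\int_{(2)}\Gamma(s)D(s)\kappa^{2s}u^s\,ds .
$$

By (1) and Phragmén–Lindelöf, $D$ has polynomial growth in vertical strips, so we may move the contour to $\sigma=-\delta$. The residues at $s_0$ and $0$ give $z^{s_0}P(\log z)+D(0)$. By (1), the new integral is

$$
\frac1{2\pi i}\int_{(-\delta)}H(s)\Gamma(k-s)\overline D(1-s)u^s\,ds,\qquad 
H(s)=\omega\kappa^{2s}\,\frac{\Gamma(s)}{\gamma(s)}\,\frac{\overline\gamma(1-s)}{\Gamma(k-s)}.\tag{3}
$$

The function $H$ has no pole on this line. Put $\nu=\frac12+\sum(\mu_j-\frac12)$. Since $\sum\lambda_j=1$, Stirling's formula gives, as $|t|\to\infty$,

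$$
\frac{\gamma(s)}{\Gamma(s)}=\kappa^ss^{\nu}\Big(c_0+\frac{c_1}s+O(t^{-2})\Big),\qquad
\frac{\overline\gamma(1-s)}{\Gamma(k-s)}=\kappa^{-s}(-s)^{\bar\nu+1-k}\Big(c_0'+\frac{c_1'}s+O(t^{-2})\Big),
$$

with $c_0c_0'\ne0$. Our choice of $k$ makes $\bar\nu+1-k=\nu$, and $(-s)^\nu/s^\nu=e^{\mp i\pi\nu}$ for $\pm t>0$. Hence

$$
H(s)=A_0+\frac{A_1}{k-1-s}+E(s),\qquad A_0\ne0,
$$

where $E(s)$ is bounded on the whole line and is $O(t^{-2})$ as $t\to+\infty$.

Insert this in (3) and use $\Gamma(k-s)/(k-1-s)=\Gamma(k-1-s)$. For $j=0,1$, Mellin's formula gives

$$
\frac1{2\pi i}\int_{(-\delta)}\Gamma(k-j-s)\overline D(1-s)u^s\,ds=u^{k-j}\sum_{n\ge1}\overline{a(n)}\,n^{k-j-1}e(nz).
$$

The case $j=0$ gives the main term. The case $j=1$ is $O(y^{-\delta})$ by (2), because $\Re k=1$.

It remains to bound the contribution of $E$. On the line we have $\overline D(1-s)\ll1$ and

$$
\Gamma(k-s)u^s\ll|u|^{-\delta}(1+|t|)^{1/2+\delta}\exp\big(-\tfrac\pi2|t|-t\arg u\big).
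$$

The exponential is at most 1 for $t\ge0$ and at most $e^{-\pi|t|/2}$ for $t<0$. Since $\delta<1/2$, the contribution of $E$ is $\ll|u|^{-\delta}\ll y^{-\delta}$. ∎

## 3. Fourier coefficients at cusps

For $h$ holomorphic on $\mathbb H$, $\xi>0$, $w\in\mathbb H$ and $X>0$, define

$$
I_X(h;\xi,w)=\frac1X\int_{w+X}^{w+2X}h(-1/\tau)\,e(-\xi\tau)\,\frac{d\tau}\tau ,
$$

where the path is horizontal. We write $\widehat h(\xi)=c$ if $I_X(h;\xi,w)\to c$ as $X\to\infty$ for every fixed $w\in\mathbb H$. We call $c$ the *coefficient of $h$ at frequency $\xi$*. It is linear in $h$.

In the next two proofs, $\xi$ and $w$ are fixed and $X$ is large. Thus, on the path, $\Re\tau>0$, $|\tau|\asymp X$, and $|e(-\xi\tau)|$ is constant. We set $a(x)=0$ for $x\notin\mathbb N$.

**Lemma 2.** *Let $D$ be admissible, with conductor $q$, and let $\xi>0$.*

*(a) If $q\xi\notin\mathbb N$, then $\widehat{f_D}(\xi)=0$.*

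*(b) Suppose that $\theta=0$ and that $\sum|r(m)|m^{-\sigma}<\infty$ for some $\sigma<1/2$. Then $h(z)=\sum_{m\ge1}r(m)f_D(mz)$ satisfies*

$$
\widehat h(\xi)=\frac Aq\sum_{m\ge1}\frac{r(m)}m\,\overline{a(q\xi m)} .
$$

*Proof.* Put $f_m(z)=f_D(mz)$, $L=qm$ and $v=\Im w$. All implied constants are independent of $m$ and $X$. Lemma 1 with $z=\tau/L$ gives, on the path,

$$
\frac{f_m(-1/\tau)}\tau=\frac AL\sum_{n\ge1}\overline{a(n)}\Big(\frac{n\tau}L\Big)^{k-1}e\Big(\frac{n\tau}L\Big)+\frac1L\Big(\frac\tau L\Big)^{s_0-1}P\Big(\log\frac\tau L\Big)+O\Big(\frac{m^\delta}X\Big).\tag{4}
$$

The exponents $k-1$ and $s_0-1$ are purely imaginary. If $|\phi|+X|\phi'|\le B$ on the path and $\beta\ne0$ is real, integration by parts gives

$$
\frac1X\int_{w+X}^{w+2X}\phi(\tau)e(\beta\tau)\,d\tau\ll\frac{Be^{-2\pi\beta v}}{X|\beta|}.\tag{5}
$$

Multiply (4) by $e(-\xi\tau)$ and average over the path. Besides the error term, there are three contributions.

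- The term containing $P$ gives $O((mX)^{\delta-1})$, by (5) with $\beta=-\xi$ and $B\ll(mX)^\delta/m$.
- By (5) with $\beta=(n-\xi L)/L$, the terms with $|n-\xi L|\ge1$ give
$$
\ll\frac1X\sum_{|n-\xi L|\ge1}\frac{|a(n)|e^{-2\pi nv/L}}{|n-\xi L|}\ll\frac{m^\delta}X .
$$
Indeed, the part of the sum with $n\le2\xi L$ is $\ll m^{\delta/2}\log2m$. In the other part $|n-\xi L|>n/2$, so (2) applies.
- At most two terms have $|n-\xi L|<1$. They are trivially $O(m^{\delta-1})$. For fixed $m$, each tends to 0 as $X\to\infty$ by (5), unless $n=\xi L$.

So for fixed $m$ only a term with $n=\xi L$ can survive in the limit. Taking $m=1$ proves (a). If $\theta=0$, then $k=1$ and we obtain

$$
\widehat{f_m}(\xi)=\frac A{qm}\,\overline{a(q\xi m)}.\tag{6}
$$

To sum over $m$, we claim that

$$
I_X(f_m;\xi,w)\ll m^{\delta-1/2}.\tag{7}
$$

The estimates above give the bound $m^{\delta-1}+m^\delta/X$, which proves (7) for $m\le X^2$. If $m>X^2$, then $\Im(-m/\tau)\gg m/X^2>1$. Since $f_D(z)$ decays exponentially as $\Im z\to\infty$, we get $f_m(-1/\tau)\ll(m/X^2)^{-1/2}$. Dividing by $|\tau|\asymp X$ gives (7) again.

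The series for $h$ converges locally uniformly, so $I_X(h;\xi,w)=\sum r(m)I_X(f_m;\xi,w)$. Choose $\delta$ so small that $\sum|r(m)|m^{\delta-1/2}<\infty$. Then (b) follows from (6), (7) and dominated convergence. ∎

**Lemma 3.** *Let $D$ be admissible with $\theta=0$, and let $\alpha,\xi>0$. Put*

$$
h_1(z)=f_D\Big(z-\frac1{q\alpha}\Big),\qquad h_2(z)=f_{\overline D}(z+\alpha).
$$

*If $\widehat{h_2}(q\alpha^2\xi)=0$, then $\widehat{h_1}(\xi)=0$.*

*Proof.* For $\tau\in[w+X,w+2X]$ put

$$
z=\alpha-\frac1\tau,\qquad \tau'=q\alpha\tau z=q\alpha^2\tau-q\alpha .
$$

Then $-1/(qz)=-1/(q\alpha)-1/\tau'$. Also $z=\alpha+O(1/X)$ and $\Im z\asymp X^{-2}$, so Lemma 1 gives

$$
h_1(-1/\tau')=Az\,h_2(-1/\tau)+O(X^{2\delta}).
$$

The point $\tau'$ runs over $[w'+X',w'+2X']$, where $w'=q\alpha^2w-q\alpha$ and $X'=q\alpha^2X$. Since $z\,d\tau'/\tau'=\alpha\,d\tau/\tau$, we obtain

$$
I_{X'}(h_1;\xi,w')=\frac{A\,e(q\alpha\xi)}{q\alpha}\,I_X(h_2;q\alpha^2\xi,w)+O(X^{2\delta-1}).
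$$

The right side tends to 0, and $w'$ runs over all of $\mathbb H$ as $w$ does. ∎

## 4. Proof of Theorem 1

Replace $F(s)$ by $F(s-i\theta)$. This multiplies $a(n)$ by $n^{i\theta}$ and commutes with twisting. It preserves the Euler product, property (E) and all conductors, and it does not affect the conclusions. So we may assume that $\theta=0$, and that $F$ and the twists in the hypothesis are admissible. Write $f=f_F$ and $g=f_{\overline F}$. The notation $m\mid N^\infty$ means that every prime factor of $m$ divides $N$.

**Step 1: Ramanujan sums.** For square-free $N$, let

$$
c_N(n)=\sum_{\substack{b\bmod N\\(b,N)=1}}e(bn/N)=\prod_{p\mid N}c_p(n).
$$

Here $c_p(n)$ equals $p-1$ if $p\mid n$, and $-1$ otherwise. Hence the Euler factor of $\sum a(n)c_N(n)n^{-s}$ at $p\mid N$ is $(p-1)F_p(s)-p$. This series therefore equals $F(s)$ times

$$
\prod_{p\mid N}\Big(p-1-\frac p{F_p(s)}\Big)=:\sum_{m\mid N^\infty}\frac{r_N(m)}{m^s}.\tag{8}
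$$

Comparing coefficients, and recalling that $c_N(n)$ is real, we get

$$
\sum_na(n)c_N(n)e(nz)=\sum_{m\mid N^\infty}r_N(m)f(mz),\qquad
\sum_n\overline{a(n)}c_N(n)e(nz)=\sum_{m\mid N^\infty}\overline{r_N(m)}g(mz).\tag{9}
$$

By (E), the series (8) converges absolutely for some $\sigma<1/2$. So Lemma 2(b) applies to both functions in (9).

**Step 2: low frequencies vanish.** Fix a square-free multiple $N$ of $q$. Let $\ell>N$ be a prime for which the hypothesis holds, and put $\alpha=(N/q)/\ell$.

The function $n\mapsto e(n\alpha)-c_\ell(n)/(\ell-1)$ has period $\ell$, vanishes on the multiples of $\ell$, and has mean zero. It is therefore a linear combination $\sum C_\chi\overline{\chi(n)}$ over the non-principal characters $\chi$ modulo $\ell$. By (9),

$$
g(z+\alpha)=\frac1{\ell-1}\sum_{j\ge0}\overline{r_\ell(\ell^j)}\,g(\ell^jz)+\sum_{\chi\ne\chi_0}C_\chi\, f_{\overline{F^\chi}}(z).\tag{10}
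$$

Let $q_\chi$ be the conductor of $F^\chi$, and let $M\mid N^\infty$ satisfy

$$
M\nmid N^2/q\qquad\text{and}\qquad q_\chi\alpha^2/M\notin\mathbb N\quad\text{for all }\chi\ne\chi_0.\tag{11}
$$

These conditions hold for all sufficiently large $M$.

We compute the coefficient of (10) at frequency $\alpha^2/M$. The sum over $\chi$ contributes 0 by Lemma 2(a). The sum over $j$ contributes 0 by Lemma 2(b), because none of the numbers

$$
q\cdot\frac{\alpha^2}M\cdot\ell^j=\frac{N^2/q}M\,\ell^{j-2}
$$

is an integer: $M$ is coprime to $\ell$ and does not divide $N^2/q$. Now apply Lemma 3 with $\xi=1/(qM)$, noting that $1/(q\alpha)=\ell/N$. It shows that the coefficient of $f(z-\ell/N)$ at frequency $1/(qM)$ is 0.

By Dirichlet's theorem we can fix one such prime $\ell$ in each reduced class modulo $N$. By (9), the sum of $f(z-\ell/N)$ over these finitely many primes is $\sum r_N(m)f(mz)$. Lemma 2(b) evaluates the coefficient of this function at frequency $1/(qM)$, and only the terms $m=Mn$ contribute. Since $A\neq0$, we conclude that

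$$
\sum_{n\mid N^\infty}\frac{r_N(Mn)\,\overline{a(n)}}n=0\tag{12}
$$

for all $M\mid N^\infty$ larger than some $M_0$.

**Step 3: inversion.** Write $\prod_{p\mid N}F_p(s)^{-1}=\sum_{d\mid N^\infty}\tilde a(d)d^{-s}$. Let $M\mid N^\infty$ with $M>M_0$. Apply (12) to $Md$, multiply by $\overline{\tilde a(d)}/d$, and sum over $d\mid N^\infty$. This gives

$$
0=\sum_{d,n\mid N^\infty}\frac{r_N(Mdn)\,\overline{\tilde a(d)a(n)}}{dn}
=\sum_{m\mid N^\infty}\frac{r_N(Mm)}m\sum_{dn=m}\overline{\tilde a(d)a(n)}=r_N(M).
$$

The rearrangement is justified by (E), which gives $r_N(m)\ll m^{1/2}$ and the convergence of both $\sum_{d\mid N^\infty}|\tilde a(d)|d^{-1/2}$ and $\sum_{n\mid N^\infty}|a(n)|n^{-1/2}$.

Now let $p$ be any prime and take $N=\operatorname{lcm}(p,q)$, which is square-free. Every factor in (8) has constant term $-1$, so

$$
r_N(p^j)=\pm\,p\,\tilde a(p^j)\qquad(j\ge1).
$$

Hence $\tilde a(p^j)=0$ for all large $j$. That is, $1/F_p(s)$ is a polynomial in $p^{-s}$.

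Finally, suppose that $q_\chi=q\ell^2$ for the twists in the hypothesis. Then $q_\chi\alpha^2=N^2/q$, so (11) says only that $M\nmid N^2/q$. This condition passes from $M$ to $Md$, so Step 3 gives $r_N(M)=0$ whenever $M\nmid N^2/q$. The exponent of $p$ in $N^2/q$ is 2 if $p\nmid q$ and 1 if $p\mid q$, and the degree bounds follow. ∎

**Remark.** The argument does not settle conductors that are not square-free. If $p^2\mid N$ and $F_p=1$, then $a(n)c_N(n)$ vanishes identically, and the Ramanujan twist carries no information.
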